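\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

\newcommand\ct{\operatorname{ct}}
\newcommand\ord{\operatorname{ord}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\bA{\mathbb{A}}
\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bW{\mathbb{W}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fN{\mathfrak{N}}
\newcommand\can{\textup{can}}

\begin{document}
\title[Threefold canonical thresholds]{Threefold canonical thresholds in positive and mixed characteristic}
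\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the ascending chain condition for canonical thresholds of threefolds, and of threefold pairs, over perfect fields of characteristic $p>5$ and in mixed characteristic with such residue fields. We also determine the set of thresholds. Over each of these fields it is the same as over $\bC$, and no other value occurs in mixed characteristic. The proof does not use the classification of divisorial contractions.
\end{abstract}

\maketitle

\section{Introduction}

The canonical threshold $\ct(X,S)$ records how large a multiple of a divisor $S$ can be placed on a variety $X$ before an exceptional divisor acquires negative discrepancy. It is one of the three entries of the Sarkisov degree, which Corti \cite{Corti} used to factor birational maps between threefold Mori fibre spaces. That work is the main motivation for the following problem.

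\begin{conj}\label{conj}
For every $n$, the set $\cT_n^{\can}$ of thresholds $\ct(X,S)$, where $\dim X=n$ and $S$ is an effective Weil divisor, satisfies the ascending chain condition (ACC).
\end{conj}

For complex threefolds the picture is complete. Prokhorov \cite{Prok} found the gap $(\frac56,1)$, and Stepanov \cite{Step} proved the ACC for smooth $X$. J.-J. Chen \cite{Chen19} proved the ACC for $\cT_3^{\can}$ and determined its part in $(\frac12,1)$. Chen \cite{Chen22} and Han, Liu and Luo \cite{HLL} extended the ACC to pairs and found the accumulation points. Finally, J.-J. Chen, J.-C. Chen and Wu \cite{CCW} determined the whole set. These proofs of the ACC and of the classification depend on Kawakita's explicit description of complex divisorial contractions \cite{Kwk01,Kwk05}.

We extend these theorems to positive and mixed characteristic. Call a ring $\Bbbk$ \emph{admissible} if it is either
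\begin{itemize}
\item a perfect field of characteristic different from $2,3,5$, or
\item a Dedekind domain of characteristic $0$ whose residue fields at maximal ideals are perfect of characteristic $>5$, such as $\bZ[\frac1{30}]$.
\end{itemize}
A \emph{threefold} is a normal integral scheme of total dimension three that is quasi-projective over an admissible ring.

\begin{thm}\label{ACC}
Let $I\subset[0,1]$ and $J\subset[0,\infty)$ satisfy the descending chain condition (DCC). Consider all canonical threefold pairs $(X,B)$ with coefficients in $I$, over all admissible rings, and all nonzero $\bR$-Cartier divisors $S$ on $X$ with coefficients in $J$. Then the set of thresholds
$$\ct(X,B;S)=\sup\{t\mid (X,B+tS)\text{ is canonical}\}$$
satisfies the ACC.
\end{thm}

Let $\cT_3^{\can}(\Bbbk)$ be the set of numbers $\ct(X,S)=\ct(X,0;S)$, where $X$ is a canonical threefold over $\Bbbk$ and $S\ne0$ is an effective $\bQ$-Cartier Weil divisor. Write $\langle u,v\rangle=\bZ_{\ge0}u+\bZ_{\ge0}v$ and put
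$$\cC=\left\{\frac{\alpha+\beta}{M}\ \middle|\ \begin{array}{l}\alpha,\beta\text{ coprime positive integers},\ M\ge\alpha+\beta,\\ M\in\langle\alpha,\alpha+\beta\rangle\cap\langle\beta,\alpha+\beta\rangle\end{array}\right\}.$$

\begin{thm}\label{class}
For every admissible ring $\Bbbk$ we have
$$\cT_3^{\can}(\Bbbk)\subseteq\cC\cup\{0,\tfrac45\},$$
with equality when $\Bbbk$ is a field.
\end{thm}

For $\Bbbk=\bC$ this is the theorem of \cite{CCW}, with the set written differently. In particular the set does not depend on the admissible field. By \cite{Chen19,Chen22,HLL}, its part in $(\frac12,1)$ is therefore always $\{\frac12+\frac1n\}_{n\ge3}\cup\{\frac45\}$, and its accumulation points are $0$ and $\frac1n$ for $n\ge2$. We do not settle characteristics $2,3,5$, nor Conjecture \ref{conj} for $n\ge4$.

We now outline the proofs. As over $\bC$, the minimal model program reduces the problem to one divisorial contraction.

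\begin{prop}\label{reduce}
Let $(X,B)$ be a canonical threefold pair and $S\neq 0$ an effective $\bR$-Cartier divisor. Assume that $t=\ct(X,B;S)>0$, and that no component of $S$ has coefficient $1$ in $B+tS$. Then there are a projective birational model $X'\to X$ and a divisorial contraction $Y\to X'$ with exceptional divisor $E$ such that $(X',B'+tS')$ is canonical, $a(E,X',B'+tS')=0$ and $\ord_ES'>0$. Here $B'$ and $S'$ are the strict transforms.
\end{prop}

We never find equations for the contraction. The following numerical statement is enough.

\begin{thm}\label{num}
Let $\sigma\colon Y\to X$ be a divisorial contraction with exceptional divisor $E$. Let $\Delta=\sum c_lS_l$, with $c_l\ge0$ and $S_l$ effective Weil divisors on $X$. Assume that $(X,\Delta)$ is canonical and $a(E,X,\Delta)=0$. Put $\mu_l=\ord_E(S_l)/a(E,X)$, so that $\sum c_l\mu_l=1$. Then one of the following holds.
\begin{enumerate}
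\item There is $q\in\{1,2,3,4\}$ with $q\mu_l\in\bZ$ for all $l$.
\item There are coprime positive integers $\alpha,\beta$ and integers $j_l,j_l'\ge0$ such that every $M_l=(\alpha+\beta)\mu_l$ is an integer and
\begin{gather*}
M_l\equiv(\alpha+\beta)j_l\pmod\alpha,\qquad M_l\equiv(\alpha+\beta)j'_l\pmod\beta,\\
\sum c_lj_l\le1,\qquad \sum c_lj_l'\le1.
\end{gather*}
\end{enumerate}
\end{thm}

The proof follows the Riemann--Roch method with which Kawakita begins his classification \cite{Kwk01,Kwk05}. The inequalities in (2) play the role of those obtained from Kawamata blow ups in \cite{Chen19,CCW}. The main obstacle is that the singular points of $Y$ can have index divisible by $p$, even when $X$ is smooth. Their index one covers are then not \'etale off the singular point. We use a torus cover to show that they are nevertheless hypersurfaces. From the equation we build a complex terminal singularity, and transfer from it the two facts we need: the Riemann--Roch contribution, and the bound given by a divisor of minimal discrepancy. A local Riemann--Roch correction in characteristic $p>5$, defined through a resolution, is also studied in \cite[Section 6]{Jiang}.

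Section 2 collects the results that we quote and proves Proposition \ref{reduce}. Sections 3 and 4 treat terminal points, and Section 5 proves Theorem \ref{num}. Theorems \ref{class} and \ref{ACC} are deduced in Sections 6 and 7. Section 8 lists what remains open.

\section{Notations and conventions}

We follow \cite{Kol13}. The discrepancy of a divisor $F$ over $X$ is $a(F,X,\Delta)$, or $a(F,X)$ if $\Delta=0$. A pair is \emph{canonical} if its coefficients lie in $[0,1]$ and all exceptional divisors have discrepancy $\ge0$. A terminal scheme is regular in codimension two \cite[Corollary 2.30]{Kol13}. A \emph{divisorial contraction} is a projective birational morphism of $\bQ$-factorial terminal threefolds whose exceptional locus is a prime divisor $E$, with $-E$ relatively ample.

Length is denoted by $\ell$. For a function $c$ on an abelian group, put $\nabla_dc(i)=c(i)-c(i-d)$. For $i\in\bZ/r$ with representative $\bar i\in[0,r)$, put
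$$H_r(i)=\frac{\bar i(r-\bar i)}{2r}.$$
This is an even function of $i$.

The upper bounds in this paper use the restriction on the characteristic only through the next theorem.

\begin{thm}\label{tools}
Let $X$ be a threefold.
\begin{enumerate}
\item Projective log resolutions exist. If $W\to X$ is projective birational and $(W,\Theta)$ is $\bQ$-factorial dlt, then there is a $(K_W+\Theta)$-MMP over $X$ which terminates \textup{(\cite{CP}, \cite{HX,Bir}, \cite[Sections 2 and 9]{BMP})}.
\item If $X$ is klt and $D$ is a $\bQ$-Cartier Weil divisor, then $\cO_X(D)$ is Cohen--Macaulay \textup{(\cite{BK}, building on \cite{ABL}; \cite[Corollary 5.25]{KM} in characteristic $0$)}.
\end{enumerate}
\end{thm}

\begin{thm}\label{complex}
Let $z\in Z$ be a complex terminal threefold point of index $r$.
\begin{enumerate}
\item \cite[Corollary 5.2]{Kaw88} Every $\bQ$-Cartier Weil divisor is linearly equivalent near $z$ to $iK_Z$ for some $i\in\bZ/r$.
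\item \cite{Kaw93} If $r>1$, some divisor centred at $z$ has discrepancy $1/r$.
\item \cite[Theorem 10.2]{YPG} There is a finite collection of pairs $Q=(r_Q,b_Q)$, the \emph{basket} of $z$, with $r_Q\mid r$ and $\gcd(b_Q,r_Q)=1$, which has the following property. If $Z$ is projective and smooth away from $z$, and $D\sim iK_Z$ near $z$, then
$$\chi(\cO_Z(D))=\chi(\cO_Z)+\frac{D(D-K_Z)(2D-K_Z)+D\cdot c_2}{12}+\sum_Qc_Q(i).$$
Here $c_Q\colon\bZ/r_Q\to\bQ$ is determined by $c_Q(0)=0$ and
\begin{equation}\label{cQ}
c_Q(i+1)-c_Q(i)=H_{r_Q}(b_Qi)-\frac{r_Q^2-1}{12r_Q}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{algebra}
Let $(T,\fM)$ be an excellent normal Gorenstein local ring of dimension $d$ and multiplicity $e$.
\begin{enumerate}
\item \cite[Theorem 2.1 and Section 4]{LT} Suppose that $T$ is pseudo-rational, that is, $H^0(W,\omega_W)=\omega_T$ for every proper birational $W\to\Spec T$ with $W$ normal. Then every parameter ideal $\mathfrak j$ contains the integral closure of $\mathfrak j^d$.
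\item \cite{Sally} If $T$ has embedding dimension $e+d-2$, then $\operatorname{gr}_{\fM}T$ is Gorenstein.
\end{enumerate}
\end{thm}

Note that a Gorenstein canonical singularity is pseudo-rational.

\begin{proof}[Proof of Proposition \ref{reduce}]
The argument is the usual one; compare \cite{Corti}. Consider a step $Z\dashrightarrow Z^+$ of the MMP for a $\bQ$-factorial canonical pair $(Z,\Theta)$ which contracts no component of $\Theta$. Discrepancies of the pair do not decrease, and they increase strictly for divisors centred in the modified locus. Thus $(Z^+,\Theta^+)$ is canonical, and $Z^+$ is terminal if $Z$ is.

Put $\Delta=B+tS$. Take a log resolution $W\to X$ on which the components of the strict transform $\Delta_W$ are disjoint. Any boundary supported on $\Delta_W$ is canonical. By maximality of $t$ and our assumption on coefficients, some exceptional divisor $F\subset W$ has $a(F,X,\Delta)=0$ and $\ord_FS>0$.

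A $(K_W+\Delta_W)$-MMP over $X$ contracts exactly the exceptional divisors of positive discrepancy. It ends with a terminal model $V$ containing $F$, on which $K_V+\Delta_V$ is the pullback of $K_X+\Delta$. Over $X$, the divisor $K_V+B_V$ is numerically equivalent to an effective exceptional divisor containing $F$. So a $(K_V+B_V)$-MMP over $X$ contracts $F$. Let $Y\to X'$ be its first divisorial step, contracting $E$. All steps are crepant for $\Delta$. Hence $(X',B'+tS')$ is canonical and $a(E,X',B'+tS')=0$. Since $a(E,X',B')>0$, we have $\ord_ES'>0$.
\end{proof}

\section{Covers of terminal points}

Let $y$ be a point of codimension three on a terminal threefold $Y$, with local ring $(\cO,\fm)$ and residue field $k(y)$. Fix a rational section $\omega$ of the canonical sheaf, and put $K=\operatorname{div}\omega$. Let $\Lambda$ be a finitely generated group of $\bQ$-Cartier Weil divisors containing $K$. Its image $G$ in the class group of $\cO$ is finite. Let $\Lambda_0$ be the kernel of $\Lambda\to G$, and let $\rho$ be the rank of $\Lambda$. Define
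$$\cR=\bigoplus_{D\in\Lambda}\cO(D)\,t^D.$$
Choose homogeneous units $u_1,\dots,u_\rho$ whose degrees form a basis of $\Lambda_0$, and put
$$R=\cR/(u_1-1,\dots,u_\rho-1)=\bigoplus_{g\in G}R_g.$$
Then $R_{[D]}\simeq\cO(D)$. An effective divisor linearly equivalent to $D\in\Lambda$ has an equation in $R_{[D]}$. For $g\ne0$, the ideal $R_gR_{-g}\subset\cO$ is $\fm$-primary, because the class $g$ is Cartier exactly on the punctured spectrum. Hence $R$ is local with residue field $k(y)$. Both $R$ and $\cR$ are Cohen--Macaulay by Theorem \ref{tools}(2).

In this section we assume $G\ne0$. Let $\fN\subset\cR$ be the ideal generated by the homogeneous non-units. It is the radical of $\fm\cR$, and $\cR/\fN\simeq k(y)[\Lambda_0]$. Away from $\fN$, the scheme $\Spec\cR$ is a $\mathbb G_m^\rho$-torsor over the punctured spectrum of $\cO$, so it is regular in every characteristic. Thus $T=\cR_{\fN}$ is a normal Cohen--Macaulay local ring of dimension three with infinite residue field.

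\begin{lem}\label{torus}
The ring $T$ is Gorenstein and terminal.
\end{lem}

\begin{proof}
Let $\theta$ be the wedge product of the forms $d\log t^D$ over a basis of $\Lambda$. The section $\Omega=t^{-K}\omega\wedge\theta$ generates the canonical sheaf of the torsor. It therefore generates $\omega_T$, and $T$ is Gorenstein.

Let $v$ be the valuation of a prime divisor centred at the closed point of $\Spec T$. Its residue field has transcendence degree $2+\rho$ over $k(y)$. So the residue field of its restriction to the function field of $Y$ has transcendence degree at least $2$. This restriction is therefore $b\ord_F$, where $b\ge1$ is an integer and $F$ is a divisor centred at $y$. Since $\cR$ has a unit in every degree of $\Lambda_0$, we have $v(t^K)=b\ord_F(K)$.

Write $\omega=\gamma\,\omega_F$, where $\omega_F$ has a simple pole along $F$. Then
$$\ord_F\gamma=1+a(F,Y)+\ord_F(K).$$
Consider $(\bP^1)^\rho$ over the valuation ring of $F$, with the closed fibre and the toric boundary as its boundary. This pair has simple normal crossings, $v$ has a centre on it, and $\omega_F\wedge\theta$ generates its log canonical sheaf. So $\omega_F\wedge\theta$ has at most a simple pole along $v$. The discrepancy of $v$ is the order of $\Omega$, which is at least $b(1+a(F,Y))-1>0$.
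\end{proof}

Over $\bC$, the next statement is part of Reid's theorem on terminal points \cite{YPG}. The use of the Brian\c con--Skoda theorem to bound multiplicities is as in \cite{HW}.

\begin{prop}\label{hyp}
The maximal ideal of $R$ is generated by four homogeneous elements.
\end{prop}

\begin{proof}
The graded $k(y)[\Lambda_0]$-module $\fN/\fN^2$ has a homogeneous basis. Its rank is the embedding dimension $n$ of $(T,\fM)$. By Nakayama's lemma it suffices to show $n\le4$.

Suppose $n\ge5$, and let $\mathfrak j$ be a minimal reduction of $\fM$. Lemma \ref{torus} and Theorem \ref{algebra}(1) give $\fM^3\subset\mathfrak j$. The Artinian Gorenstein ring $T/\mathfrak j$ has embedding dimension $n-3\ge2$, so its Hilbert function is $(1,n-3,1)$. Thus $T$ has multiplicity $n-1$, and $\operatorname{gr}_\fM T$ is Gorenstein by Theorem \ref{algebra}(2). Its Hilbert series is $(1+(n-3)z+z^2)/(1-z)^3$, so its $a$-invariant is $-1$.

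Let $V$ be the blow up of $\fM$, with exceptional Cartier divisor $Z$. Then $Z$ is Gorenstein and $\omega_Z\simeq\cO_Z(-1)\simeq\cO_Z(Z)$. Hence $V$ is Gorenstein and $\omega_V|_Z$ is trivial. On the normalization $V'$, the pullback of $\omega_V$ is $K_{V'}+C$, where the conductor $C$ is effective and exceptional. Since $T$ is terminal, $K_{V'}+C$ is represented by a nonzero effective exceptional divisor. It is also numerically trivial over $T$. This contradicts the negativity lemma.
\end{proof}

\section{Comparison with complex terminal points}

We keep the notation of Section 3. A \emph{parameter triple} is a triple $f=(f_1,f_2,f_3)$ of homogeneous elements of $R$ such that $R/(f)$ has finite length.

\begin{prop}\label{local}
Put $r=|G|$.
\begin{enumerate}
\item The class $[K]$ generates $G$. We use it to identify $G$ with $\bZ/r$.
\item Let $(Y,\sum c_lS_l)$ be canonical at $y$, where $c_l\geq 0$ and the $S_l\in\Lambda$ are effective. If $[S_l]=-j_l[K]$ with $0\le j_l<r$, then $\sum c_lj_l\le1$.
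\item Given finitely many parameter triples, there is a basket $\{(r_Q,b_Q)\}$ with $r_Q\mid r$ such that, for each of these triples $f$, of degrees $d_1,d_2,d_3$, the number
$$\ell\big((R/(f))_g\big)-\sum_Q\nabla_{d_1}\nabla_{d_2}\nabla_{d_3}c_Q(g)$$
is independent of $g\in G$.
\end{enumerate}
\end{prop}

If $G=0$, this holds with the empty basket. So assume $G\neq 0$. A homogeneous unit has degree $0$, so we may also discard the triples which contain a unit.

\subsection*{The equation}
By Cohen's theorem, there are a complete discrete valuation ring $\bW$ of characteristic $0$, with uniformizer $\varpi$, and a local homomorphism $\bW\to\hat\cO$ which is an isomorphism on residue fields. If $k(y)$ has characteristic $0$, take $\bW=k(y)[[\varpi]]$ and send $\varpi$ to $0$.

Proposition \ref{hyp} gives a $G$-graded surjection $\bW[[x_1,\dots,x_4]]\to\hat R$ such that the $x_i$ generate the maximal ideal. Choose $h\in(x_1,\dots,x_4)$ of degree $0$ with the same image as $\varpi$; in equal characteristic take $h=0$. Then
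$$P=\bW[[x]]/(\varpi-h)$$
is regular with parameters $x_1,\dots,x_4$. As $\hat R$ is Cohen--Macaulay of dimension three, $\hat R=P/(\varphi)$ for a homogeneous $\varphi$. Put $a_i=\deg x_i$ and $e=\deg\varphi$. In $P$ we can expand
$$\varphi=\sum_{m\in\Sigma}\gamma_mx^m,\qquad\gamma_m\in\bW^\times,\quad\deg x^m=e,$$
and similarly for any homogeneous element.

The graded Matlis dual of $H^3_\fm(\hat R)$ has $\hat\cO(K+D)$ in degree $[D]$, so it is generated in degree $-[K]$. The presentation $P/(\varphi)$ shows that it is generated in degree $\sum a_i-e$. Hence
\begin{equation}\label{Kdeg}
[K]=e-(a_1+a_2+a_3+a_4).
\end{equation}

\begin{lem}\label{free}
Let $A\subset\{1,2,3,4\}$ be nonempty, and suppose that the $a_i$ with $i\in A$ do not generate $G$. Then $A=\{i\}$ has one element, and a power of $x_i$ occurs in $\varphi$.
\end{lem}

\begin{proof}
Choose $g$ outside the subgroup generated by these $a_i$. The ideal $(x_j\mid j\notin A)$ of $\hat R$ contains $R_g$, and therefore the $\fm$-primary ideal $R_gR_{-g}$. So $P/(\varphi,\,x_j\mid j\notin A)$ is Artinian, which gives both assertions.
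\end{proof}

Let $N\subset\bQ^4$ be the lattice of weights that are integral on all Laurent monomials of degree $0$. Let $N^+$ be its subset of weights with positive entries. For a homogeneous $\psi$, let $w(\psi)$ be the least weight of a monomial in its expansion. Put
$$\delta(w)=w_1+w_2+w_3+w_4-w(\varphi).$$

\begin{lem}\label{necessary}
For $w\in N^+$ we have $\delta(w)>1$. In the situation of Proposition \ref{local}(2), let $\psi_l\in P$ be a homogeneous lift of an equation of $S_l$. Then $\delta(w)-\sum c_lw(\psi_l)\ge1$.
\end{lem}

\begin{proof}
This is Reid's weighted blow up test \cite[Section 4]{YPG}. By homogeneity we may assume that $w$ is primitive.

Put $\bA=\Spec P_0$. It is the Cartier divisor $\varpi=h$ in the completion of the toric $\bW$-scheme given by $N$ and the positive orthant. In equal characteristic it is just the completion of a toric variety. In general it is log regular \cite{Kato}, and its toric blow ups and their discrepancy formulas are obtained by restriction from that toric scheme.

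The scheme $\hat Y=\Spec\hat\cO$ is a prime divisor on $\bA$. At a non-closed point of $\hat Y$, the degrees of the invertible variables generate $G$, by Lemma \ref{free}. There $P$ is free over $P_0$, so $\bA$ is regular and $\varphi$ gives a reduced equation of $\hat Y$. Thus $(K_\bA+\hat Y)|_{\hat Y}=K_{\hat Y}$. Likewise the divisor $\Psi_l$ defined by $\psi_l$ restricts to $S_l$. Put $\Psi=\sum c_l\Psi_l$.

Let $\pi\colon\bA'\to\bA$ be the blow up with weight $w$, with exceptional divisor $\Gamma$. The coordinate vectors are primitive in $N$, again by Lemma \ref{free}. With primes denoting strict transforms, we get
$$K_{\bA'}+Y'+\Psi'=\pi^*(K_\bA+\hat Y+\Psi)+\Big(\delta(w)-\sum c_lw(\psi_l)-1\Big)\Gamma.$$
Restrict this to the normalization of $Y'$. The different is effective \cite[Section 4.1]{Kol13}, and $\Gamma$ restricts to a nonzero effective divisor exceptional over $\hat Y$. Completion preserves discrepancies. So the coefficient of $\Gamma$ is non-negative for a canonical pair. It is positive for $\Psi=0$, because $Y$ is terminal.
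\end{proof}

\subsection*{The complex point}
Lift the given triples to homogeneous elements of $P$. Fix $n$ such that $(x)^{n-1}\subset(\varphi,f_1,f_2,f_3)$ for each of them. We also take $n$ larger than the total degree $|m|$ of each of the finitely many minimal elements of $\Sigma\subset\bZ_{\ge0}^4$.

Let $\Sigma'$ consist of the $m\in\Sigma$ with $|m|<n$, together with all $m$ satisfying $\deg x^m=e$ and $n\le|m|<n+r$. Choose
$$\Phi=\sum_{m\in\Sigma'}\gamma'_mx^m\in\bW[x]$$
with $\gamma_m'\equiv\gamma_m\pmod{\varpi^n}$ for $|m|<n$, and with all $\gamma'_m$ algebraically independent over $\bQ$. This is possible because each residue class is uncountable. Then
\begin{equation}\label{Phi}
\Phi\equiv\varphi\pmod{(x)^nP},\qquad w(\Phi)\le w(\varphi)\quad\text{for }w\in N^+.
\end{equation}
For each triple, choose $G$-homogeneous polynomials $F_j\in\bW[x]$ without constant term such that $F_j\equiv f_j\pmod{(x)^nP}$. Embed the field generated by all these coefficients into $\bC$, and consider the germ
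$$z\in Z=(\Phi=0)/G^\vee\subset\bC^4/G^\vee$$
at the origin, where $G^\vee=\operatorname{Hom}(G,\bC^\times)$.

\begin{lem}\label{companion}
Near the origin, $(\Phi=0)\setminus\{0\}$ is smooth and $G^\vee$ acts freely on it. For every divisor $F$ centred at $z$ there is $w\in N^+$ with $1+a(F,Z)\ge\delta(w)$. In particular $z\in Z$ is terminal.
\end{lem}

\begin{proof}
A power of each $x_i$ occurs in $\Phi$. This follows from the definition of $\Sigma'$ if $a_i$ generates $G$, and from Lemma \ref{free} otherwise. Bertini's theorem gives the smoothness. By Lemma \ref{free}, points with nontrivial stabilizer lie on the coordinate axes, which gives the freeness.

Put $\delta'(w)=\sum w_i-w(\Phi)$. Take a toric resolution $\pi$ of $\bC^4/G^\vee$ such that $\delta'$ is linear on its cones. Let $\Gamma_u$ be the toric divisor of a primitive ray generator $u$. The strict transform $Z'$ is a general member of a free linear system, so $Z'+\sum\Gamma_u$ has simple normal crossings. By adjunction,
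$$K_{Z'}+\sum_u\Gamma_u|_{Z'}=\pi^*K_Z+\sum_u\delta'(u)\Gamma_u|_{Z'}.$$
For $F$ centred at $z$, the weight $w=\sum_u\ord_F(\Gamma_u|_{Z'})\,u$ lies in $N^+$. Since $(Z',\sum\Gamma_u|_{Z'})$ is log canonical, $1+a(F,Z)\ge\delta'(w)$. Finally $\delta'(w)\ge\delta(w)>1$ by \eqref{Phi} and Lemma \ref{necessary}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
(1) The eigensheaves of $G^\vee$ embed $G$ into the local class group of $Z$, and $K_Z$ corresponds to $e-\sum a_i$. This element generates $G$ by Theorem \ref{complex}(1). Now use \eqref{Kdeg}. We also see that $z$ has index $r$.

(2) By Theorem \ref{complex}(2) and Lemmas \ref{necessary} and \ref{companion}, some $w\in N^+$ satisfies $1<\delta(w)\le1+\frac1r$. As $r\delta(w)\in\bZ$, we get $\delta(w)=1+\frac1r$. The weight $w$ induces a homomorphism $G\to\bQ/\bZ$, which sends $-[K]$ to $\frac1r$. So $w(\psi_l)\equiv j_l/r\pmod\bZ$, and hence $w(\psi_l)\ge j_l/r$. Lemma \ref{necessary} gives $\sum c_lj_l\le1$.

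(3) We take the basket of $z$. For one of the given triples put
$$\cA=\bW[[x]]/(\Phi,F_1,F_2,F_3).$$
By the choice of $n$ and Nakayama's lemma, $\cA/(\varpi-h)=R/(f)$. So $\cA$ is a complete intersection of dimension one, and $\varpi-h$ is a nonzerodivisor. By \cite[Lemma A.2.7]{Ful},
\begin{equation}\label{assoc}
\ell\big((R/(f))_g\big)=\sum_\fq\ell\big((\cA_g)_\fq\big)\cdot\ell\big(\cA_0/(\fq,\varpi-h)\big),
\end{equation}
where $\fq$ runs over the minimal primes of $\cA_0$. One of them is $\fq_0=(x)\cap\cA_0$, with $\cA_0/\fq_0=\bW$. Its term is
$$\lambda(g)=\dim_\bC\big(\bC[[x]]/(\Phi,F_1,F_2,F_3)\big)_g.$$
For $\fq\ne\fq_0$, the set $A=\{i\mid x_i^r\notin\fq\}$ is nonempty. The $a_i$ with $i\in A$ generate $G$. Otherwise $A=\{i\}$ by Lemma \ref{free}, and $\Phi$ restricts on the $x_i$-axis to a power of $x_i$ times a unit of $\bW[[x_i]]$, which forces $x_i^r\in\fq$. So every $(\cA_g)_\fq$ contains a unit of $\cA_\fq$. The term of $\fq$ in \eqref{assoc} is therefore independent of $g$.

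It remains to compute $\lambda$. Choose a projective model of the germ $z\in Z$, smooth away from $z$, on which the divisors $D_j=(F_j=0)$ extend with $D_1\cap D_2\cap D_3=\{z\}$. The $F_j$ form a regular sequence on the cover of the germ. For a divisor $D$ of class $g$ at $z$, the Koszul complex and Theorem \ref{complex}(3) give
$$\lambda(g)=\nabla_{D_1}\nabla_{D_2}\nabla_{D_3}\chi(\cO_Z(D))=D_1D_2D_3+\sum_Q\nabla_{d_1}\nabla_{d_2}\nabla_{d_3}c_Q(g).$$
This proves (3).
\end{proof}

\section{Divisorial contractions}

In this section we prove Theorem \ref{num}. Localize $X$ at the generic point $x$ of $\sigma(E)$. If $x$ has codimension two, then $\sigma$ is a birational morphism of regular surfaces with one exceptional curve. So $a(E,X)=1$, the $S_l$ are Cartier, and (1) holds with $q=1$.

Assume now that $x$ has codimension three. Then $E$ is a projective surface over the field $k=H^0(E,\cO_E)$. Dimensions and intersection numbers are taken over $k$. Let $\Lambda$ be generated by $K=K_Y$, $E$ and the strict transforms $S_{l,Y}$. Every $D\in\Lambda$ is numerically equivalent to $\tau(D)E$ for a rational number $\tau(D)$. Write $\tau(\Lambda)=\frac1n\bZ$ with $n\ge1$, and
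$$\tau(K)=\frac an,\qquad\tau(S_{l,Y})=-\frac{m_l}n,\qquad\kappa=\frac anE^3.$$
Then $a>0$ and $m_l\ge0$ are integers, $\mu_l=m_l/a$, and $\kappa>0$. For $D\in\Lambda$ put
$$\cQ(D)=\cO_Y(D)/\cO_Y(D-E),\qquad\chi(D)=\chi(E,\cQ(D)).$$

\begin{lem}\label{vanish}
We have $\chi(K+E-D)=\chi(D)$, $\chi(0)=1$ and $\chi(K)=0$.
\end{lem}

\begin{proof}
By Theorem \ref{tools}(2), $\cQ(D)$ is a Cohen--Macaulay sheaf of rank one on $E$, and $\mathcal Ext^1(\cQ(D),\omega_Y)\simeq\cQ(K+E-D)$. Serre duality gives
$$h^i(\cQ(D))=h^{2-i}(\cQ(K+E-D)),$$
and hence the first assertion.

If $\tau(D)>0$, then $H^0(\cQ(D))=0$. Indeed, a suitable power of a nonzero section would be a nonzero section of an anti-ample line bundle on $E$. By duality, $H^2(\cQ(D))=0$ for $\tau(D)\le1$. Serre vanishing and descending induction then give $H^2(\cO_Y(-jE))=0$ for all $j\ge0$.

For $j\ge0$, the map $H^1(\cO_Y(jE))\to H^1(\cO_Y((j+1)E))$ is injective, because $H^0(\cQ((j+1)E))=0$. The limit of these groups is $H^1(X\setminus\{x\},\cO_X)$, which vanishes since $X$ is Cohen--Macaulay. So $H^1(\cO_Y)=H^1(\cO_Y(E))=0$. The long exact sequences now give $H^1(\cQ(0))=H^1(\cQ(E))=0$. Therefore $\chi(0)=1$ and $\chi(K)=\chi(E)=0$.
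\end{proof}

\begin{prop}\label{RR}
There are a basket $\{(r_Q,b_Q)\}$ and homomorphisms $i_Q\colon\Lambda\to\bZ/r_Q$ with $i_Q(K)=1$ such that, for all $D\in\Lambda$,
\begin{multline}\label{diff}
\chi(D+K)-\chi(D)=\Big(\tau(D)-\frac12\Big)\kappa\\
+\sum_Q\Big(H_{r_Q}\big(b_Qi_Q(D)\big)-H_{r_Q}\big(b_Qi_Q(D-E)\big)\Big).
\end{multline}
Moreover, if $j_{l,Q}\in[0,r_Q)$ represents $-i_Q(S_{l,Y})$, then $\sum_lc_lj_{l,Q}\le1$.
\end{prop}

\begin{proof}
Since $-E$ is ample, we can choose finitely many generators $D_1$ of $\Lambda$, each with a section $f_1$ not vanishing along $E$. We can then choose finitely many generators $D_2$, each with a section $f_2$ vanishing on no curve of any $E\cap(f_1=0)$. Let $s$ be the equation of $E$. At each closed point $y\in E$, every $(s,f_1,f_2)$ is a parameter triple of the ring $R_y$ of Section 3.

Take the union of the baskets given by Proposition \ref{local}(3), repeating the basket of $y$ exactly $[k(y):k]$ times. Let $i_Q(D)$ be the class of $D$ at $y$, reduced modulo $r_Q$. The pair $(Y,\sum c_lS_{l,Y})$ is crepant over $(X,\Delta)$, so it is canonical. The last assertion follows from Proposition \ref{local}(2), as reduction modulo $r_Q$ does not increase $j_l$.

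The rings $R_y$ are Cohen--Macaulay, so the Koszul complex gives
$$\nab la_{D_1}\nabla_{D_2}\chi(D)=\sum_y[k(y):k]\,\ell\big((R_y/(s,f_1,f_2))_{[D]}\big).$$
Put
$$\xi(D)=\chi(D)-\sum_Q\big(c_Q(i_Q(D))-c_Q(i_Q(D-E))\big).$$
By Proposition \ref{local}(3), every $\nabla_{D_1}\nabla_{D_2}\xi$ is constant. The $D_1$ generate $\Lambda$, and so do the $D_2$. Hence $\xi$ is a polynomial of degree at most two. Restricting to Cartier divisors shows that its quadratic part is $\frac12D^2E$.

By \eqref{cQ}, the function $c_Q(i)+c_Q(1-i)$ is constant. Together with Lemma \ref{vanish}, this gives $\xi(K+E-D)=\xi(D)$. Therefore
\begin{equation}\label{poly}
\xi(D)=\tfrac12D(D-K-E)E+\text{constant}.
\end{equation}
Formula \eqref{diff} follows from \eqref{poly} and \eqref{cQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{num}]
Define $v_Q\in[0,r_Q/2]$ by $v_Q\equiv\pm b_Qi_Q(E)\pmod{r_Q}$. Taking $D=0$ in \eqref{diff} and using Lemma \ref{vanish}, we get
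\begin{equation}\label{key}
0<\kappa=2-\sum_Q\frac{v_Q(r_Q-v_Q)}{r_Q}.
\end{equation}
Over $\bC$, this identity and the resulting list of baskets are due to Kawakita \cite{Kwk01,Kwk05}.

Let $r^*$ be the least positive integer with $r_Q\mid r^*v_Q$ for all $Q$. Choose $L\in\Lambda$ with $\tau(L)=\frac1n$. Since $i_Q(r^*E)=0$, formula \eqref{poly} gives
$$\nabla_L\nabla_{r^*E}\chi=r^*LE^2=r^*\kappa/a.$$
The left side is an integer. So
\begin{equation}\label{divides}
r^*\kappa\text{ is a positive integer multiple of }a.
\end{equation}

The points with $v_Q=0$ contribute nothing to \eqref{diff}, and we discard them. Each summand in \eqref{key} is at least $v_Q/2$, so $\sum v_Q\le3$. If $\sum v_Q=3$ or some $v_Q\ge2$, the solutions of \eqref{key} are as follows.
$$\begin{array}{l|l|l}
(v_Q)&(r_Q)&r^*\kappa\\ \hline
(2)&(r),\ r\ge4&2\text{ or }4\\
(3)&(6),\ (7),\ (8)&1,\ 2,\ 1\\
(1,2)&(r,4),\ r\ge2&1\text{ or }2\\
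(1,2)&(2,5),\ (3,5),\ (4,5),\ (2,6),\ (2,7)&3,\ 2,\ 1,\ 1,\ 1\\
(1,1,1)&(2,2,r),\ r\ge2&1\text{ or }2\\
(1,1,1)&(2,3,3),\ (2,3,4),\ (2,3,5)&1,\ 1,\ 1
\end{array}$$
In these cases $a\le4$ by \eqref{divides}, and (1) holds with $q=a$.

In the remaining case there are at most two points, each with $v_Q=1$. By adding trivial points of index $1$, we may assume that there are exactly two, $Q_1$ and $Q_2$. Write their indices as $r_1=d\alpha$ and $r_2=d\beta$, with $\alpha,\beta$ coprime. Then
$$\kappa=\frac1{r_1}+\frac1{r_2},\qquad r^*=d\alpha\beta,\qquad r^*\kappa=\alpha+\beta.$$
By \eqref{divides}, $a$ divides $\alpha+\beta$. So $M_l=m_l(\alpha+\beta)/a$ is an integer.

For $D\in\Lambda$ and $\nu=1,2$, write $i_{Q_\nu}(D)=e_\nu\, i_{Q_\nu}(E)$ with $1\le e_\nu\le r_\nu$. The term of $Q_\nu$ in \eqref{diff} is
$$H_{r_\nu}(e_\nu)-H_{r_\nu}(e_\nu-1)=\frac{r_\nu-2e_\nu+1}{2r_\nu}.$$
Since the left side of \eqref{diff} is an integer, we obtain
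$$\frac{\tau(D)-e_1}{r_1}+\frac{\tau(D)-e_2}{r_2}\in\bZ.$$
Put $j_l=j_{l,Q_1}$ and take $D=S_{l,Y}+j_lK$, so that $e_1=r_1$. Multiplying by $d\alpha\beta$ gives $(\alpha+\beta)\tau(D)\in\alpha\bZ$. Here $n\tau(D)=aj_l-m_l$ and $\gcd(\alpha,\alpha+\beta)=1$, so $\alpha$ divides $m_l-aj_l$. Multiplying by the integer $(\alpha+\beta)/a$, we get $M_l\equiv(\alpha+\beta)j_l\pmod\alpha$.

The same argument applies to $\beta$ and $j_l'=j_{l,Q_2}$. The two inequalities in (2) are given by Proposition \ref{RR}.
\end{proof}

\section{Canonical thresholds in $\cT_3^{\can}(\Bbbk)$}

\begin{prop}\label{upper}
We have $\cT_3^{\can}(\Bbbk)\subseteq\cC\cup\{0,\frac45\}$.
\end{prop}

\begin{proof}
Taking $(\alpha,\beta)=(1,1),(1,2),(1,3)$, we see that $\cC$ contains every fraction $q/m\le1$ with $1\le q\le4$, other than $\frac45$.

Let $c=\ct(X,S)>0$. If $cS$ has a component with coefficient $1$, then $1/c$ is an integer and we are done. Otherwise apply Proposition \ref{reduce}, and then Theorem \ref{num} with the single divisor $S_1=S'$. In case (1), the numerator of $c$ is at most $4$. In case (2), we have $c=(\alpha+\beta)/M_1$. The inequality $cj_1\le1$ and the first congruence say that $M_1-(\alpha+\beta)j_1$ is a non-negative multiple of $\alpha$. The same holds for $j_1'$ and $\beta$. Hence $c\in\cC$.
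\end{proof}

\begin{prop}\label{lower}
If $\Bbbk$ is an admissible field, every element of $\cC\cup\{0,\frac45\}$ belongs to $\cT_3^{\can}(\Bbbk)$.
\end{prop}

\begin{proof}
The value $0$ is attained by $(z=0)$ on $(xy=z^2)\times\bA^1$. The value $1/m$ is attained by $m$ times a plane in $\bA^3$.

Let $c=(\alpha+\beta)/M\in\cC$ with $1/c\notin\bZ$. The line $\alpha u+\beta v=M$ has points of $\bZ_{\ge0}^2$ on both sides of $(1/c,1/c)$. Let $(i+\beta,j)$ and $(i,j+\alpha)$ be the two adjacent to it. Put
$$g=y^iz^j(y^\beta+z^\alpha),\qquad f=g+x^N,\qquad S=(f=0)\subset\bA^3,$$
where $N\ge M$ is nonzero in $\Bbbk$. The weight $(1,\alpha,\beta)$ shows that $\ct(\bA^3,S)\le c$.

Since $(1/c,1/c)$ lies between the two exponents of $g$, we have $w_1+w_2\ge c\,w(g)$ for all non-negative weights $w$. As $\alpha$ and $\beta$ are coprime, $(g=0)$ has a toric log resolution in every characteristic. So $(\bA^2,c\operatorname{div}g)$ is log canonical.

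The surface $S$ is smooth where $x\ne0$. It therefore suffices to test exceptional divisors $F$ whose valuation $v$ has $v(x)\ge1$. Near the centre of $v$ on the log resolution of the plane, write
$$dy\wedge dz=\gamma\,d\log y'\wedge d\log z',\qquad v(\gamma)\ge c\,v(g).$$
Then $dx\wedge dy\wedge dz$ equals both
$$x\gamma\,d\log x\wedge d\log y'\wedge d\log z'\quad\text{and}\quad\frac{f\gamma}{Nx^{N-1}}\,d\log f\wedge d\log y'\wedge d\log z'.$$
A wedge product of logarithmic differentials has at most a simple pole along $F$. Hence
$$1+a(F,\bA^3)\ge v(x)+c\,v(g)+\max\{0,\,v(f)-Nv(x)\}.$$
Either $v(f)\le v(g)$, or $v(f)>v(g)=Nv(x)$. In both cases the right side is at least $1+c\,v(f)$. So $\ct(\bA^3,S)=c$.

For $\frac45$ we check that Prokhorov's example \cite[Example 3.11]{Prok} works over $\Bbbk$. Let $X=(xy+x^7+z^2+u^3=0)$ and $S=(y=0)$. The blow up $Y$ with weights $(1,5,3,2)$ has discrepancy $4$, and $S$ has order $5$ along its exceptional divisor. It is the quotient of
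$$\{xy+sx^7+z^2+u^3=0,\ (x,y,z,u)\ne0\}$$
by $\mathbb G_m$, with $s$ of weight $-1$. This variety and its section $y=0$ are smooth. The only orbit with nontrivial stabilizer is the $y$-axis. It gives a terminal point of type $\frac15(3,2,-1)$, which does not lie on $S_Y$. So $(Y,\frac45S_Y)$ is canonical and $\ct(X,S)=\frac45$.
\end{proof}

\section{The ascending chain condition for pairs}

\begin{proof}[Proof of Theorem \ref{ACC}]
We may assume that $0\in I\cap J$. Recall that the finite sums of elements of a DCC subset of $[0,\infty)$ again form a DCC set. Suppose that there is a strictly increasing sequence of positive thresholds $t$. We omit the index of the sequence and pass to subsequences freely.

Write $B+tS=\sum c_lS_l$ with distinct prime divisors $S_l$ and $c_l=b_l+ts_l>0$, where $b_l\in I$ and $s_l\in J$. Along the sequence, the $c_l$ lie in one DCC set. In particular $c_l\ge\varepsilon$ for a fixed $\varepsilon>0$.

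It suffices to find a fixed $q$ and, for infinitely many terms, integers $n_l\ge0$ with
\begin{equation}\label{relation}
\sum n_lb_l+t\sum n_ls_l=q,\qquad\sum n_ls_l>0.
\end{equation}
Indeed, both sums are non-decreasing along a subsequence, while $t$ increases strictly. This is impossible.

If a component of $S$ has $c_l=1$, we have \eqref{relation}. Otherwise apply Proposition \ref{reduce} and Theorem \ref{num}, and omit the indices with $\mu_l=0$. Some remaining index has $s_l>0$. In case (1), and in case (2) with $\alpha+\beta$ bounded, a multiple of $\sum c_l\mu_l=1$ gives \eqref{relation}.

So assume that case (2) holds with $\alpha\le\beta$ and $\beta\to\infty$. The congruences allow us to write
$$M_l=j_l'\alpha+q_l\beta,\qquad q_l\in\bZ,\qquad q_l\equiv j_l\pmod\alpha.$$
We have $j_l,j_l'\le1/\varepsilon$ and $0<M_l\le2\beta/\varepsilon$. Hence
$$-\frac{\alpha}{\varepsilon\beta}<q_l\le\frac2\varepsilon.$$
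Put $U=\sum c_lj_l'$ and $V=\sum c_lq_l$. Then $0\le U\le1$ and $\alpha U+\beta V=\alpha+\beta$. Thus $1\le V\le1+\alpha/\beta$.

If $\alpha\to\infty$, then eventually $q_l=j_l$ for all $l$, so $V\le1$. If $\alpha$ is bounded, then eventually all $q_l\ge0$. In that case $V$ lies in a DCC set and tends to $1$ from above. In both cases we eventually have $q_l\ge0$ and $V=1$, and hence $U=1$.

Take $l$ with $s_l>0$. Since $M_l>0$, one of $j'_l$ and $q_l$ is positive. So $U=1$ or $V=1$ is a relation of the form \eqref{relation}.
\end{proof}

\section{Summary and open problems}

Propositions \ref{upper} and \ref{lower} prove Theorem \ref{class}, and Section 7 proves Theorem \ref{ACC}.

In Sections 3--5, the restriction on the characteristic is needed only to know that $X$ and the sheaves $\cO_Y(D)$ are Cohen--Macaulay. This can fail for terminal threefolds in characteristics $2$, $3$ and $5$ \cite{Tot}. Our method therefore does not decide the following.

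\begin{ques}
Do threefold canonical thresholds satisfy the ACC in characteristics $2$, $3$ and $5$? Do values outside $\cC\cup\{0,\frac45\}$ occur there?
\end{ques}

Proposition \ref{hyp} and the basket formula are specific to dimension three. We have no corresponding argument in the next case of Conjecture \ref{conj}, even over $\bC$.

\begin{ques}
Does $\cT_4^{\can}$ satisfy the ACC?
\end{ques}

\end{document}
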